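\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Stable fluctuations for the range]{Stable Fluctuations for the Range of Critical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the number $R$ of sites of $\ZZ^d$ visited by a random walk indexed by a critical Galton--Watson tree with $n$ vertices. Let $p=d/(d-2)$. Suppose that the offspring tail is regularly varying with index $-\gamma$, where $p<\gamma<2p$, and $\gamma<20/9$ if $d=5$. We prove that $R$ deviates from its linear growth by an amount of order $n^{p/\gamma+o(1)}$, and we identify the limit law, which is never Gaussian. It is $(\gamma/p)$-stable for $\gamma\ge2$, and it is the compensated $p$-variation of a stable bridge for $\gamma<2$. This covers all offspring laws attracted to a stable law of index in $(1,2)$, in all the dimensions where Le Gall and Lin proved linear growth. For $d\ge7$ we show that a phase transition takes place at the moment of order $2p$. In particular, for $d\ge8$ and finite offspring variance, a central limit theorem at scale $\sqrt n$ holds if and only if this moment is finite.
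\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $d\ge5$ be an integer and put
\[
p:=\frac d{d-2}\in(1,2).
\]
Let $\xi$ be a random variable in $\{0,1,2,\dots\}$ with $\EE\xi=1$ and $\PP(\xi=1)<1$, and let $\theta$ be a probability on $\ZZ^d$. Let $T$ be a plane Galton--Watson tree with offspring variable $\xi$, whose edges carry independent displacements of law $\theta$. The position $V_v$ of a vertex $v$ is the sum of the displacements between the root $\varnothing$ and $v$. We are interested in the \emph{range}
\[
\mathcal R(T):=\{V_v:v\in T\},\qquad R=R(T):=\#\mathcal R(T),
\]
under $\PP_n:=\PP(\,\cdot\mid\#T=n)$.

The fluctuations of the range of an ordinary random walk are classical, see Jain and Pruitt \cite{JP} and Le Gall and Rosen \cite{LGR}. For tree-indexed walks, Le Gall and Lin \cite{LGL} proved that $R/n$ converges in $\PP_n$-probability to a constant. They showed that the constant is positive if $\xi$ has finite variance and $d\ge5$, and also if $\xi$ is attracted to a stable law of index $\gamma\in(1,2)$ and $d>2\gamma/(\gamma-1)$. See \cite{LGL2} for low dimensions, and Aurillard \cite{Au} for recurrence and capacity with stable offspring laws.

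Much less is known at second order. Bai and Hu \cite{BH} pose the problem of finding the fluctuations of $R$ under $\PP_n$, and describe the central limit theorem (CLT) as open even for geometric offspring and simple random walk. For that choice of $\xi$ and $\theta$, they study a stationary analogue of $R$ on an infinite tree. They prove that its variance is linear when $d>8$ and that it satisfies a CLT when $d>16$. They conjecture that the variance is linear as soon as $d\ge7$.

For supercritical branching systems, heavy offspring tails are known to produce stable fluctuations. Ren, Song, Sun and Zhao \cite{RSSZ} proved this for linear functionals of super Ornstein--Uhlenbeck processes. They split the functional into increments of its conditional expectation, use the non-linear equation of the process to compare these increments with independent stable variables, and control the errors by moment bounds.

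In this paper we adapt that strategy to the range, which is a non-linear functional of a critical, conditioned system. We find that heavy tails destroy the CLT in every dimension, and that they can do so even when $\xi$ has finite variance. To our knowledge, no second-order limit theorem for the range was previously available for heavy-tailed offspring laws.

\subsection{Main results}
The following two assumptions are in force throughout.
\begin{asp}
The law $\theta$ is symmetric and has finite support, and its support generates $\ZZ^d$.
\end{asp}
\begin{asp}\label{asp:xi}
The support of $\xi$ has greatest common divisor $1$, and $\EE\xi^q<\infty$ for some $q\in(p,2]$.
\end{asp}
Let $(Z_j)_{j\ge0}$ be the random walk with step law $\theta$ started from $0$, and let $G$ be its Green function. Let $M$ be the covariance matrix of $\theta$ and $\|x\|^2:=x\cdot M^{-1}x$. By \cite[Theorem 4.3.1]{LL},
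\begin{equation}\label{eq:G}
G(x)\sim A_\theta\|x\|^{2-d}\quad(x\to\infty),\qquad A_\theta:=\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sqrt{\det M}}.
\end{equation}
Define $u(x):=\PP(x\in\mathcal R(T))$. Lemma \ref{lem:u} below shows that
\[
c:=\lim_{x\to\infty}u(x)/G(x)
\]
exists and is positive. With $\omega_d$ the volume of the Euclidean unit ball, put
\[
\kappa:=p\,\Gamma(-p)\,\omega_d\sqrt{\det M}\,(cA_\theta)^p>0 .
\]
Finally, let $\gamma_5:=20/9$, and let $\gamma_d:=2p$ for $d\ge6$. Note that $\gamma_d>2$. Our main result is the following.

\begin{thm}\label{thm:stable}
Suppose that $k\mapsto\PP(\xi>k)$ is regularly varying with index $-\gamma$, where $p<\gamma<\gamma_d$. Let $\rho:=\gamma/p\in(1,2)$, and choose $K_n$ so that $n\PP(\xi>K_n)\to1$. Then, under $\PP_n$,
\[
\frac{cn-R}{\kappa K_n^{p}}\xrightarrow[n\to\infty]{d}\Xi,
\]
where the law of $\Xi$ is as follows.
\begin{enumerate}
\item If $\gamma\ge2$, then $\Xi$ is $\rho$-stable, with $\EE e^{i\lambda\Xi}=\exp\{\rho\Gamma(-\rho)(-i\lambda)^\rho\}$.
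\item If $\gamma<2$, then
\begin{equation}\label{eq:ratio}
\EE e^{i\lambda\Xi}=\int_\RR e^{\Psi(s,\lambda)}ds\Big/\int_\RR e^{\Psi(s,0)}ds,
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi(s,\lambda):=\int_0^\infty\big(e^{i(sy+\lambda y^p)}-1-i(sy+\lambda y^p)\big)\frac{\gamma\,dy}{y^{1+\gamma}} .
\end{equation}
This law has a smooth density and is not Gaussian.
\end{enumerate}
\end{thm}

\begin{rem}
The condition $\gamma>p$ is equivalent to $d>2\gamma/(\gamma-1)$. Hence part (2) covers the whole infinite-variance regime in which \cite{LGL} proves linear growth, and $c$ is the constant found there. The function \eqref{eq:Psi} is the exponent of the L\'evy process $(X,Y)$ in which $X$ is spectrally positive and $\gamma$-stable, and $Y$ is the compensated sum of the $p$-th powers of the jumps of $X$. Formula \eqref{eq:ratio} gives the law of $Y_1$ given $X_1=0$.
\end{rem}

The second theorem shows that the threshold $2p$ is exact.

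\begin{thm}\label{thm:gauss}
Let $d\ge7$ and $\EE\xi^2<\infty$. If $d=7$, suppose also that $\EE\xi^{11/5}<\infty$. Then the following hold under $\PP_n$.
\begin{enumerate}
\item If $\EE\xi^{2p}<\infty$, then $(R-cn)/\sqrt n\xrightarrow{d}\mathcal N(0,\varsigma^2)$ for some $\varsigma\in(0,\infty)$.
\item If $\EE\xi^{2p}=\infty$, then there are no constants $c_n$ for which $(R-c_n)/\sqrt n$ is tight.
\item If $\PP(\xi>k)\sim Ak^{-2p}$ with $A>0$, then $(R-cn)/\sqrt{n\log n}\xrightarrow{d}\mathcal N(0,A\kappa^2)$.
\end{enumerate}
\end{thm}

The different regimes come from a competition between three sources of fluctuation.
\begin{itemize}
\item Coincidences between close relatives contribute $\sqrt n$.
\item The descendants of a vertex with $k$ children fill a ball of radius $k^{1/(d-2)}$, and about $\kappa k^p$ sites are lost through overcrowding. The largest families therefore contribute $K_n^p$.
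\item Coincidences between distant relatives contribute $n^2H^{-d/2}$, where $H$ is the height of the tree. For finite variance this is $n^{2-d/4}$.
\end{itemize}
The condition $p<\gamma<\gamma_d$ says that the second effect is smaller than $n$ and larger than the other two. We do not treat $d=5,6$ with tails lighter than those in Theorem \ref{thm:stable}. There the third effect is no longer negligible.

\subsection{An outline of the methodology}
As in \cite{RSSZ}, we start from the increments of a conditional expectation. This cannot be done for $R$ itself, since $\EE R=\infty$. Instead we reveal the tree one vertex at a time, follow the conditional probability that each site is visited, and subtract the sum of the hitting probabilities of the unexplored vertices. The difference is summable over $\ZZ^d$. The non-linear equation for $u$ then gives an exact identity,
\[
R-c\,\#T=-\sum_{v\in T}\bar\Lambda(\eta_v)-N(T).
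\]
Here $\eta_v$ describes the children of $v$, the variables $\bar\Lambda(\eta_v)$ are centred and behave like $\kappa\xi^p$, and $N$ is the terminal value of a martingale. The first term carries the stable fluctuations. We bound $N$ under the unconditioned law by a truncated second moment computation.

The conditioning destroys the martingale property. To get around this, we cut the conditioned tree into two large pieces. Each piece, taken alone, can be compared with an unconditioned tree, and $N$ is additive up to the overlap of the pieces.

Several ingredients are borrowed. The asymptotics of $u$ are due to Zhu \cite{Zhu} in the finite variance case. The stationary picture of the tree seen from a vertex goes back to \cite{LGL}. Approximation by local functionals, which we use for Theorem \ref{thm:gauss}.(1), appears in \cite{BH} and, together with the cycle lemma, in Janson \cite{Ja}.

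Subsections \ref{ss:u} and \ref{ss:dec} establish the identity above, and Subsection \ref{ss:GW} collects known facts about trees. Subsection \ref{ss:mom} contains the moment bounds and Subsection \ref{ss:cut} the cutting argument. The theorems are proved in Section \ref{s:proofs}. Elementary random walk estimates are deferred to the Appendix.

\section{Preliminaries}
Constants $C$ depend only on $\theta$ and the law of $\xi$, unless a subscript indicates otherwise. We write $\langle f,g\rangle:=\sum_{x\in\ZZ^d}f(x)g(x)$. For $s,k\ge1$, put
\[
\phi_s(x):=(s+|x|)^{2-d},\quad f_s(x):=(s+|x|)^{4-d},\quad r_k:=k^{1/(d-2)},\quad e_k:=k\phi_{r_k}.
\]
Then $G$ is comparable to $\phi_1$. The function $e_k=(1+|\cdot|/r_k)^{2-d}$ increases with $k$ and is comparable to $1\wedge kG$. Moreover, $e_k\le1\wedge k\phi_1$ and $\langle e_k,e_k\rangle\le Ck^p$.

\subsection{Hitting probabilities}\label{ss:u}
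Put $\bar u:=\theta*u$ and $p_0:=\PP(\xi=0)\in(0,1)$.
\begin{lem}\label{lem:u}
The series $\sum_x(u-\bar u)(x)$ converges absolutely. Its sum $c$ is positive, and $u(x)/G(x)\to c$ as $x\to\infty$.
\end{lem}
\begin{proof}
\emph{Step 1.} Let $\psi(z):=\EE(1-z)^\xi-1+z$ on $[0,1]$. This function is convex, and
\[
0\le\psi(z)\le\EE[\xi z\wedge(\xi z)^2]\le Cz^q .
\]
Conditioning on the first generation gives
\begin{equation}\label{eq:u}
u(x)=\bar u(x)-\psi(\bar u(x)),\qquad x\ne0 .
\end{equation}
The mean number of visits to $x$ is $G(x)$, so $u\le G$. Hence $|u-\bar u|\le C(1+|x|)^{-(d-2)q}$, where $(d-2)q>d$. Since $u$ vanishes at infinity, $u=G*(u-\bar u)$. Lemma \ref{lem:conv}.(2) now gives $u/G\to c$.

\emph{Step 2.} We show that $c>0$. Clearly $u>0$ everywhere. Put $\vartheta:=\psi(\bar u)/\bar u$, so that $0\le\vartheta\le\psi(1)=p_0<1$ and $\vartheta\le CG^{q-1}$. Let $\sigma$ be the hitting time of $0$ by $x+Z$. Iterating \eqref{eq:u}, we get
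\[
u(x)\ge\EE\Big[\prod_{j<\sigma}(1-\vartheta(x+Z_j));\sigma<\infty\Big]\ge\EE\big[e^{-C\sum_{j<\sigma}\vartheta(x+Z_j)};\sigma<\infty\big].
\]
We have $\PP(\sigma<\infty)=G(x)/G(0)$. By the Markov property and Lemma \ref{lem:conv}.(2),
\[
\EE\Big[\sum_{j<\sigma}\vartheta(x+Z_j);\sigma<\infty\Big]\le G*(\vartheta G)(x)\le CG(x).
\]
Jensen's inequality under $\PP(\,\cdot\mid\sigma<\infty)$ yields $u\ge G/C$.
\end{proof}

\subsection{The martingale decomposition}\label{ss:dec}
The \emph{mark} $\eta_v$ of a vertex lists its number of children $\xi_v$ and their displacements. For a generic mark $\eta=(\xi;\zeta_1,\dots,\zeta_\xi)$, define
\[
\pi_\eta(x):=1-\one_{\{x\ne0\}}\prod_{i\le\xi}(1-u(x-\zeta_i)),\qquad\chi_\eta:=\pi_\eta-u,
\]
\[
\Lambda(\eta):=\sum_x\Big(\sum_{i\le\xi}u(x-\zeta_i)-\pi_\eta(x)\Big),\qquad\bar\Lambda:=\Lambda+c .
\]
Thus $\pi_\eta(x)$ is the probability that $x$ is visited, given that the root has mark $\eta$. Since $\theta$ has finite support,
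\begin{equation}\label{eq:chi}
\EE\chi_\eta(x)=0,\qquad\pi_\eta+|\chi_\eta|\le Ce_{1+\xi}\le C(1+\xi)\phi_1 .
\end{equation}
The mean of $\pi_\eta(x)$ given $\xi=k$ is non-decreasing in $k$. Therefore
\begin{equation}\label{eq:neg}
\EE[\chi_\eta(x);\xi\le K]\le0,\qquad K\ge0 .
\end{equation}

\begin{lem}\label{lem:Lambda}
We have $|\Lambda(\eta)|\le C(1+\xi)^p$ and $\EE\bar\Lambda(\eta)=0$. Moreover, $\Lambda(\eta)/\xi^p\to\kappa$ as $\xi\to\infty$, uniformly in the displacements.
\end{lem}
\begin{proof}
Let $\xi=k$. The summand at $x=0$ is $O(1+k)$. For $x\ne0$, the summand lies between $0$ and $C(k\phi_1\wedge(k\phi_1)^2)(x)$. This gives the bound. By Fubini's theorem, $\EE\Lambda=\sum_x(\bar u-u)(x)=-c$.

Let $g(y):=cA_\theta\|y\|^{2-d}$. Fix $y\ne0$ in $\RR^d$ and take $x=\lfloor r_ky\rfloor$. By Lemma \ref{lem:u} and \eqref{eq:G}, $ku(x-\zeta)\to g(y)$ uniformly over $\zeta$ in the support of $\theta$. So the summand tends to $g(y)-1+e^{-g(y)}$. It is dominated by $C(|y|^{2-d}\wedge|y|^{4-2d})$, which is integrable since $d>4$. We have $r_k^d=k^p$, and $\{g>t\}$ has volume $\omega_d\sqrt{\det M}(cA_\theta/t)^p$. Hence
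\[
\frac{\Lambda}{k^p}\to\int_{\RR^d}(g-1+e^{-g})\,dy=\omega_d\sqrt{\det M}(cA_\theta)^p\int_0^\infty(t-1+e^{-t})\frac{p\,dt}{t^{1+p}}=\kappa.\qedhere
\]
\end{proof}

List the vertices in lexicographic order as $v_1\prec\dots\prec v_\tau$, where $\tau=\#T$, and write $\eta_j:=\eta_{v_j}$ and $\xi_j:=\xi_{v_j}$. These marks are the first $\tau$ terms of an i.i.d.\ sequence, and $\tau$ is the hitting time of $-1$ by $S_j:=\sum_{i\le j}(\xi_i-1)$. Let $\mathcal F_j:=\sigma(\eta_1,\dots,\eta_j)$. Let $B_0:=\{\varnothing\}$, and let $B_j$ be the set of children of $v_1,\dots,v_j$ that are not themselves among $v_1,\dots,v_j$.

For $v\in T$, let $T_v$ be the subtree rooted at $v$. Let $T^v$ be the tree obtained by deleting the strict descendants of $v$. Given $\mathcal F_j$, the trees $T_w$, $w\in B_j$, are independent copies of $T$. For $j\le\tau$, define the \emph{environment} of $v=v_j$ by
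\[
h_j(x)=h_v(x):=1-\prod_{w\prec v}\one_{\{V_w\ne V_v+x\}}\prod_{w\in B_{j-1}\setminus\{v\}}\big(1-u(V_v+x-V_w)\big).
\]
This is the probability, given $\mathcal F_{j-1}$, that some vertex outside $T_v$ is at $V_v+x$. It is a function of $(T^v,v)$.

\begin{prop}\label{prop:dec}
Let $N(T):=\sum_{j\le\tau}\langle h_j,\chi_{\eta_j}\rangle$. Then
\begin{equation}\label{eq:dec}
R(T)-c\,\#T=-\sum_{v\in T}\bar\Lambda(\eta_v)-N(T).
\end{equation}
Moreover, for each $v\in T$, with $O_v:=\#(\{V_w:w\in T^v\}\cap\{V_w:w\in T_v\})$,
\begin{equation}\label{eq:add}
N(T)=N(T^v)+N(T_v)+O_v-1 .
\end{equation}
\end{prop}
\begin{proof}
Put
\[
\Phi_j(x):=\PP(x\in\mathcal R(T)\mid\mathcal F_j)-\sum_{w\in B_j}u(x-V_w).
\]
Then $\Phi_0=0$ and $\Phi_\tau=\one_{\mathcal R(T)}$. The probability that $V_{v_j}+x$ is not visited is $(1-h_j(x))(1-u(x))$ given $\mathcal F_{j-1}$, and $(1-h_j(x))(1-\pi_{\eta_j}(x))$ given $\mathcal F_j$. Hence, writing $\eta_j=(\xi;\zeta_1,\dots,\zeta_\xi)$,
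\begin{align*}
(\Phi_j-\Phi_{j-1})(V_{v_j}+x)&=(1-h_j(x))\chi_{\eta_j}(x)+u(x)-\sum_{i\le\xi}u(x-\zeta_i)\\
&=-\Big(\sum_{i\le\xi}u(x-\zeta_i)-\pi_{\eta_j}(x)\Big)-h_j(x)\chi_{\eta_j}(x).
\end{align*}
For a fixed tree, both terms are $O(\phi_1(x)^2)$, which is summable. Summing over $x$ and $j$ gives $R=-\sum_v\Lambda(\eta_v)-N$, which is \eqref{eq:dec}.

For \eqref{eq:add}, apply this identity to $T$, $T^v$ and $T_v$. Then use $R(T)=R(T^v)+R(T_v)-O_v$ and the fact that $\Lambda=-1$ at a leaf.
\end{proof}

\subsection{Facts about Galton--Watson trees}\label{ss:GW}
In both theorems, $S_n/b_n$ converges to a stable variable $X_1$ of index $\alpha\in(1,2]$, for a regularly varying sequence $b_n=n^{1/\alpha+o(1)}$. If $\gamma<2$, then $\alpha=\gamma$ and we take $b_n=K_n$. Otherwise $\alpha=2$, and we take $b_n=\sqrt n$ if the variance is finite. Put $H_n:=n/b_n$. We write $|v|$ for the generation of $v$, and $\hgt(T):=\max_v|v|$. We use the following standard results.

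\begin{enumerate}
\item[(F1)] \emph{Cycle lemma} \cite[Chapter 6]{Pi}. We have $\PP(\tau=n)=\PP(S_n=-1)/n$. A function of $(\eta_1,\dots,\eta_n)$ that is invariant under cyclic shifts has the same law under $\PP_n$ as for i.i.d.\ marks conditioned on $S_n=-1$.
\item[(F2)] \emph{Local limit theorem} \cite[Theorem 4.2.1]{IL}. If $g_1$ is the density of $X_1$, then $\sup_k|b_n\PP(S_n=k)-g_1(k/b_n)|\to0$, and $g_1(0)>0$. In particular, $\PP(\tau=n)\sim g_1(0)/(nb_n)$.
\item[(F3)] \emph{Height} \cite{Sl}. We have $\PP(\hgt(T)>L)=L^{-1/(\alpha-1)+o(1)}$, and this probability is at most $C/L$ if the variance is finite. In particular, $b_n\PP(\hgt(T)>n^\eps H_n)\to0$ for each $\eps>0$.
\item[(F4)] \emph{Height process} \cite[Theorem 3.1]{Du}. Under $\PP_n$, the process $(|v_{1\vee\lceil nt\rceil}|/H_n)_{t\in[0,1]}$ converges in law to a continuous process $\mathbf h$ with $\mathbf h(0)=0$ and $\mathbf h>0$ on $(0,1)$.
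\item[(F5)] \emph{Spine decomposition} \cite{LPP}. Let $\hat\PP_\ell$ be the law of the following tree $T^*$ with a distinguished leaf $v$ in generation $\ell$. The $\ell$ strict ancestors of $v$ have independent numbers of children with law $\PP(\hat\xi=k)=k\PP(\xi=k)$. The child leading to $v$ is chosen uniformly, and the other children are roots of independent copies of $T$. The displacements are i.i.d.\ with law $\theta$. Then, for $F,F'\ge0$,
\[
\EE\sum_{|v|=\ell}F(T^v,v)F'(T_v)=\hat\EE_\ell[F(T^*,v)]\,\EE[F'(T)].
\]
\end{enumerate}
Under $\hat\PP_\ell$, we call the strict ancestors of $v$ the \emph{spine}, and number them $1,\dots,\ell$ starting from the parent of $v$. We write $\hat\xi_i$ for the number of children of the $i$-th one and $z_i$ for its position relative to $V_v$. By the symmetry of $\theta$, $(z_i)$ is a copy of $(Z_i)$. It is independent of $(\hat\xi_i)$.

\subsection{Moments of the environment}\label{ss:mom}
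Let $K\in[1,\infty]$ and $L\in[3,\infty]$. Let $\mathcal G_v$ be the event that $\xi_w\le K$ and $|w|\le L$ for all $w\prec v$. Define
\[
\sigma_K^2:=1+\EE[\xi^2;\xi\le K],\qquad Q(K,L):=\sup_{\ell\le L}\hat\EE_\ell\big[\langle h_v,\phi_1\rangle^2;\mathcal G_v\big]^{1/2},
\]
\[
J(s,L):=\begin{cases}\sqrt L,&d=5,\\ \log L,&d=6,\\ s^{6-d},&d\ge7,\end{cases}\qquad I(L):=\begin{cases}\log L,&d=5,\\1,&d\ge6.\end{cases}
\]

\begin{lem}\label{lem:Q}
There exists $\eps_0>0$ such that, for all $s\ge1$ and all $K,L$,
\[
Q(K,L)\le C\Big(s^{2-\eps_0}+\sigma_K^2J(s,L)+\big(I(L)\,\EE[\xi^{\frac{d+4}{d-2}};\xi\le K]\big)^{1/2}\Big).
\]
\end{lem}
\begin{proof}
We work under $\hat\PP_\ell$ with $\ell\le L$. Let $\mathcal H_0$ be generated by the spine and its marks. Let $w_1,w_2,\dots$ be the off-spine vertices preceding $v$, in lexicographic order. Let $\mathcal H_i$ be generated by $\mathcal H_0$ and $\eta_{w_1},\dots,\eta_{w_i}$. Let $h^{[i]}(x)$ be the probability, given $\mathcal H_i$, that a vertex of $T^*\setminus\{v\}$ is at $V_v+x$. The last of these functions is $h_v$. A union bound along the spine gives
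\begin{equation}\label{eq:h0}
h^{[0]}(x)\le C\sum_{i\le\ell}e_{\hat\xi_i}(x-z_i).
\end{equation}
Since $\phi_1\le C\phi_s$ outside the ball of radius $s$,
\[
\langle h_v,\phi_1\rangle\le\sum_{|x|\le s}h_v(x)\phi_1(x)+C\langle h_v,\phi_s\rangle .
\]

\emph{Step 1: the sum over $|x|\le s$.} We have $e_k\le(k\phi_1)^{q-1}$ and $2<(d-2)(q-1)<d$. So \eqref{eq:h0} and Lemma \ref{lem:conv}.(1) give
\[
\hat\EE_\ell h_v(x)=\hat\EE_\ell h^{[0]}(x)\le C\,\EE[\xi^q]\,G*\phi_1^{q-1}(x)\le C(1+|x|)^{-2\eps_0}
\]
for some $\eps_0\in(0,1]$. As $h_v^2\le h_v$, Minkowski's inequality bounds the $L^2$ norm of the sum by $Cs^{2-\eps_0}$.

\emph{Step 2: the contribution of the spine.} Let $\mathcal G^0:=\{\max_i\hat\xi_i\le K\}\in\mathcal H_0$. By \eqref{eq:h0} and Lemma \ref{lem:conv}.(3),
\[
\langle h^{[0]},\phi_s\rangle\le C\sum_{i\le\ell}\hat\xi_if_{s\vee r_{\hat\xi_i}}(z_i).
\]
We expand the square, bounding the last factor by $f_s$ off the diagonal and by $f_{r_{\hat\xi_i}}$ on it. Lemma \ref{lem:sums} then gives
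\begin{align*}
\hat\EE_\ell[\langle h^{[0]},\phi_s\rangle^2;\mathcal G^0]&\le C\sigma_K^4\,\EE\Big(\sum_{i\le L}f_s(Z_i)\Big)^2+C\sum_{i\le L}\EE[\xi^3f_{r_\xi}(Z_i)^2;1\le\xi\le K]\\
&\le C\sigma_K^4J(s,L)^2+CI(L)\,\EE[\xi^3r_\xi^{10-2d};1\le\xi\le K].
\end{align*}
Note that $\xi^3r_\xi^{10-2d}=\xi^{(d+4)/(d-2)}$.

\emph{Step 3: the contribution of the other vertices.} Put $x_i:=V_{w_i}-V_v$. As in the proof of Proposition \ref{prop:dec}, $(h^{[i]}-h^{[i-1]})(x)$ equals $\chi_{\eta_{w_i}}(x-x_i)$ times an $\mathcal H_{i-1}$-measurable factor in $[0,1]$. Let
\[
\Delta_i:=\langle h^{[i]}-h^{[i-1]},\phi_s\rangle\one_{\{\xi_{w_i}\le K,\ |w_i|\le L\}}.
\]
By \eqref{eq:chi} and Lemma \ref{lem:conv}.(3), $|\Delta_i|\le C(1+\xi_{w_i})f_s(x_i)$. By \eqref{eq:neg}, $\hat\EE_\ell[\Delta_i\mid\mathcal H_{i-1}]\le0$. Therefore, on $\mathcal G_v\subset\mathcal G^0$,
\[
0\le\langle h_v,\phi_s\rangle\le\langle h^{[0]},\phi_s\rangle+U,\qquad U:=\sum_i\big(\Delta_i-\hat\EE_\ell[\Delta_i\mid\mathcal H_{i-1}]\big).
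\]
On $\mathcal G^0$, the mean number of off-spine vertices at distance $j$ from $v$ is at most $j\sigma_K^2$. Given the shape of the tree, the position of each of them relative to $V_v$ is distributed as $Z_j$. Only distances $j\le2L$ contribute. By orthogonality of martingale increments and Lemma \ref{lem:sums},
\[
\hat\EE_\ell[U^2;\mathcal G^0]\le C\sigma_K^4\sum_{j\le2L}j\,\EE f_s(Z_j)^2\le C\sigma_K^4J(s,L)^2 .
\]
The three steps together prove the lemma.
\end{proof}

\begin{prop}\label{prop:N}
For $t>0$ and $L<\infty$, with $Q=Q(K,L)$,
\[
\PP(|N|>t)\le\PP(\hgt(T)>L)+CL\Big(\PP(\xi>K)+\frac{\sigma_K^2Q^2}{t^2}+\frac{\EE[\xi;\xi>K]\,Q}{t}\Big).
\]
\end{prop}
\begin{proof}
Let $\iota_j$ be the indicator of $\{j\le\tau,\ |v_j|\le L\}\cap\mathcal G_{v_j}$, which is $\mathcal F_{j-1}$-measurable. Put
\[
D_j:=\iota_j\langle h_j,\chi_{\eta_j}\rangle\one_{\{\xi_j\le K\}}.
\]
Then $N=\sum_jD_j$, unless $\hgt(T)>L$ or some $v$ with $|v|\le L$ has $\xi_v>K$. The latter event has probability at most $(L+1)\PP(\xi>K)$. By \eqref{eq:chi},
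\begin{align*}
|\EE[D_j\mid\mathcal F_{j-1}]|&\le C\iota_j\langle h_j,\phi_1\rangle\EE[\xi;\xi>K],\\
\EE[D_j^2\mid\mathcal F_{j-1}]&\le C\iota_j\langle h_j,\phi_1\rangle^2\sigma_K^2 .
\end{align*}
By (F5), $\EE\sum_j\iota_j\langle h_j,\phi_1\rangle^k\le(L+1)Q^k$ for $k=1,2$. It remains to apply Markov's inequality to the compensator of $\sum_jD_j$, and Chebyshev's inequality to the compensated sum.
\end{proof}

\subsection{Cutting the conditioned tree}\label{ss:cut}
Put $\Theta_n:=1\vee n^2H_n^{-d/2}$. The next lemma will carry bounds from $\PP$ over to $\PP_n$. In it, $T_v$ is translated so that its root is at $0$.

\begin{lem}\label{lem:cut}
For every $\eps>0$ there exists $C_\eps$ with the following property. Let $\beta>0$, and let $\mathcal B_n$ be sets of trees with displacements. Let $E_n$ be the event that some vertex $v$ satisfies
\[
T^v\notin\mathcal B_n,\qquad T_v\notin\mathcal B_n,\qquad O_v\le n^{\beta}\Theta_n .
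\]
Then
\[
\limsup_n\PP_n(E_n^c)\le\eps+C_\eps\limsup_nb_n\PP(T\in\mathcal B_n).
\]
\end{lem}
\begin{proof}
Write $H=H_n$. For $\delta\in(0,1/4)$, call $v$ a \emph{cut} if $\delta n\le\#T_v\le(1-\delta)n$.

\emph{Step 1: there are many cuts.} Let $j=\lceil n/2\rceil$ and $k=\lceil\delta n\rceil$. Consider an ancestor of $v_j$ whose generation lies strictly between $\max_{i\le k}|v_i|$ and $\min_{j\le i\le j+k}|v_i|$. Its subtree contains $v_j,\dots,v_{j+k}$ and none of $v_1,\dots,v_k$, so it is a cut. As $\delta\to0$,
\[
\min_{[1/2,1/2+\delta]}\mathbf h-\max_{[0,\delta]}\mathbf h\to\mathbf h(1/2)>0 .
\]
By (F4), we can therefore fix $\delta=\delta(\eps)$ such that, for large $n$, there are at least $\delta H$ cuts with $\PP_n$-probability at least $1-\eps$.

\emph{Step 2: counting cuts.} Let $\QQ:=\sum_\ell\hat\PP_\ell$. Taking $F'=\one_{\{\#T=1\}}$ in (F5), we get, for any set $\mathcal B$ of trees,
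\begin{equation}\label{eq:QP}
\QQ(T^*\in\mathcal B,\ \#T^*=k)\le p_0^{-1}k\,\PP(T\in\mathcal B,\ \tau=k).
\end{equation}
For a cut, both $\#T_v$ and $\#T^v$ lie in $[\delta n,n]$. For $k$ in this interval, $\PP(\tau=k)\le C_\delta\PP(\tau=n)$ by (F2). Apply (F5) and sum over the value of $\#T_v$. For any set $\mathcal B^*$ of trees with a distinguished leaf, this gives
\begin{align}
\EE_n\#\{\text{cuts }v:T_v\in\mathcal B\}&\le C_\delta\,n\,\PP(T\in\mathcal B,\ \delta n\le\tau\le n),\label{eq:c1}\\
\EE_n\#\{\text{cuts }v:(T^v,v)\in\mathcal B^*\}&\le C_\delta\,\QQ(\mathcal B^*,\ \#T^*\le n).\label{eq:c2}
\end{align}
In particular, the mean number of cuts is at most $C_\delta H$. By \eqref{eq:QP}--\eqref{eq:c2}, the mean number of cuts with $T_v\in\mathcal B_n$ or $T^v\in\mathcal B_n$ is at most $C_\delta n\PP(T\in\mathcal B_n)$.

\emph{Step 3: volume growth.} For a tree $\mathbf t$ and a vertex $o$, put
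\[
\Sigma(\mathbf t,o):=\sum_{w\in\mathbf t:\ \dist(o,w)\le H}(1+\dist(o,w))^{-d/4}.
\]
Call $(\mathbf t,o)$ \emph{fat} if $\Sigma(\mathbf t,o)>n^{\beta/3}\Theta_n^{1/2}$. We show that the mean number of cuts for which $(T^v,v)$ or $(T_v,v)$ is fat is $o(H)$.

Sample $(T^*,v)$ from $\hat\PP_\ell$ and graft an independent copy of $T$ at $v$. Let $o$ be either $v$ or the root, and let $W(k)$ be the number of vertices within distance $k\ge1$ of $o$. Given $(\hat\xi_i)$, the mean of $W(k)$ is at most $(k+1)(1+\sum_i\hat\xi_i)$, where the sum has at most $k+1$ terms. For $0<t<\alpha-1$ we have $t<1$ and $\EE\hat\xi^t<\infty$. Jensen's inequality and subadditivity then give $\EE W(k)^t\le Ck^{1+t}$, with $C$ depending on $t$. Summing over dyadic $k\le2H$,
\[
\EE\Sigma^t\le C\log n\,\big(1\vee H^{1+1/t-d/4}\big)^t .
\]
If $t$ is close to $\alpha-1$, then $H^{1+1/t}\le n^{1+\beta/6}$ for large $n$. So there is $\beta'>0$ such that, for large $n$ and all $\ell$, the grafted tree is fat at $o$ with probability at most $n^{-2\beta'}$.

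Let $L:=n^{\beta'}H$. By (F3), $n\PP(\hgt(T)>L)=o(H)$. Using \eqref{eq:QP} for $\ell>L$, we get
\[
\QQ((T^*,v)\text{ fat},\ \#T^*\le n)\le(L+1)n^{-2\beta'}+Cn\PP(\hgt(T)>L)=o(H).
\]
Similarly, by (F5),
\begin{align*}
\delta n\,\PP((T,\varnothing)\text{ fat},\ \tau\ge\delta n)&\le\EE[\#\{w:|w|\le L\};(T,\varnothing)\text{ fat}]+n\PP(\hgt(T)>L)\\
&\le(L+1)n^{-2\beta'}+o(H)=o(H).
\end{align*}
The claim follows from \eqref{eq:c1} and \eqref{eq:c2}.

\emph{Step 4: overlaps.} We have
\[
\PP(Z_{i+j}=0)\le C(1+i+j)^{-d/2}\le C(1+i)^{-d/4}(1+j)^{-d/4}.
\]
So, given the shape of a tree with $n$ vertices, the mean of $O_v$ is at most
\[
C\big(\Sigma(T^v,v)+nH^{-d/4}\big)\big(\Sigma(T_v,v)+nH^{-d/4}\big).
\]
This is at most $Cn^{2\beta/3}\Theta_n$ if neither piece is fat. By Markov's inequality and Steps 2 and 3, the mean number of cuts with $O_v>n^\beta\Theta_n$ is $o(H)$.

\emph{Step 5.} The mean number of cuts violating one of the three conditions is thus at most $H\,(C_\delta b_n\PP(T\in\mathcal B_n)+o(1))$. On $E_n^c$, every cut violates one of them. We conclude by Step 1 and Markov's inequality.
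\end{proof}

Taking $\mathcal B_n=\{|N|>t_n\}$ and using \eqref{eq:add}, we obtain the following. If $t_n\ge n^\beta\Theta_n$ for some $\beta>0$ and all large $n$, then
\begin{equation}\label{eq:transfer}
\limsup_n\PP_n(|N|>3t_n)\le\eps+C_\eps\limsup_nb_n\PP(|N|>t_n).
\end{equation}

\section{Proofs of main results}\label{s:proofs}
\subsection{A limit theorem for cyclic sums}
Fix $m\ge0$ and a real function $F$ of $m+1$ marks. Write $F_j:=F(\eta_{j-m},\dots,\eta_j)$.

\begin{lem}\label{lem:bridge}
Let $a_n\to\infty$. Suppose that, for i.i.d.\ marks $(\eta_j)_{j\in\ZZ}$ and whenever $k_n/n\to t\in(0,1)$,
\[
\Big(\frac{S_{k_n}}{b_n},\frac1{a_n}\sum_{j=1}^{k_n}F_j\Big)\xrightarrow{d}(X_t,Y_t).
\]
Here $(X,Y)$ is a L\'evy process with $\EE e^{i(sX_t+\lambda Y_t)}=e^{t\Psi(s,\lambda)}$, and we suppose that $\operatorname{Re}\Psi(s,\lambda)\le C_\lambda-|s|^\alpha/C$.

Then, under $\PP_n$ and with indices read modulo $n$, the sum $a_n^{-1}\sum_{j=1}^nF_j$ converges in law to a variable $\Xi$ satisfying \eqref{eq:ratio} with this $\Psi$. Moreover, $\Xi$ has the law of a sum of two variables, each of whose laws is bounded by a constant times the law of $Y_{1/2}$.
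\end{lem}
\begin{proof}
By (F1), we may work with i.i.d.\ marks conditioned on $S_n=-1$. This law is invariant under cyclic shifts. Let $k/n\to t\in(0,1)$, and let $g_t$ be the density of $X_t$. By (F2), the first $k$ marks have density
\[
g_{1-t}(-S_k/b_n)/g_1(0)+o(1)
\]
with respect to their unconditioned law, and the error is uniform. Hence $a_n^{-1}\sum_{m<j\le k}F_j$ converges in law to
\[
\nu_t(dy):=\EE[g_{1-t}(-X_t);Y_t\in dy]/g_1(0).
\]
By shift invariance, the sum of the remaining terms converges in law to $\nu_{1-t}$. Taking $t=1/2$ gives tightness of the full sum, and the last assertion for any limit point.

By Fourier inversion for $g_{1-t}$,
\[
\int e^{i\lambda y}\nu_t(dy)=\int_\RR e^{t\Psi(s,\lambda)+(1-t)\Psi(s,0)}ds\Big/\int_\RR e^{\Psi(s,0)}ds .
\]
Let $t\uparrow1$. By dominated convergence, this expression tends to the right side of \eqref{eq:ratio}, while $\nu_{1-t}$ tends weakly to the point mass at $0$. This identifies the limit.
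\end{proof}

If $X$ and $Y$ are independent, then \eqref{eq:ratio} says that $\Xi$ has the law of $Y_1$. If they are jointly Gaussian, then $\Xi$ is centred Gaussian with variance $\min_s\EE(sX_1+Y_1)^2$.

\subsection{Heavy tails}
\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $a_n:=K_n^p$ and $r:=K_n^{1/(d-2)}$. Then $a_n=r^d$ and $n=r^{\gamma(d-2)+o(1)}$. For a small $\eps>0$, take $K:=n^\eps K_n$ and $L:=n^\eps H_n$. In this proof, $\lesssim$ denotes an inequality up to a factor $n^{C\eps+o(1)}$.

\emph{Step 1.} We show that $Q(K,L)\lesssim n^{-\eps_1}a_n/b_n$ for some $\eps_1>0$ that does not depend on $\eps$. We use Lemma \ref{lem:Q}. By regular variation, its third term is
\begin{equation}\label{eq:third}
\lesssim r^{(d+4-\gamma(d-2))_+/2}.
\end{equation}

Suppose that $\gamma<2$. Then $a_n/b_n=r^2$, and we take $s=r$. The first term is $r^{2-\eps_0}$. We have $\sigma_K^2\lesssim r^{(2-\gamma)(d-2)}$ and $L\lesssim r^{(\gamma-1)(d-2)}$. So the second term satisfies
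\[
\sigma_K^2J(r,L)\lesssim\begin{cases}r^{d+2-\gamma(d-2)},&d\ge6,\\ r^{(9-3\gamma)/2},&d=5.\end{cases}
\]
Since $\gamma(d-2)>d$, these exponents and the one in \eqref{eq:third} are smaller than $2$.

Suppose that $\gamma\ge2$. Then
\[
a_n/b_n=r^{d-\gamma(d-2)/2+o(1)}=n^{p/\gamma-1/2+o(1)},
\]
and we take $s=1$. The first two terms are $\lesssim1$ if $d\ge6$, and $\lesssim n^{1/4}$ if $d=5$. The condition $\gamma<\gamma_d$ says that $p/\gamma-1/2$ exceeds $0$ in the first case and $1/4$ in the second. The exponent in \eqref{eq:third} is smaller than $d-\gamma(d-2)/2$, because the latter is positive and $d>4$.

\emph{Step 2.} We show that $N/a_n\to0$ in $\PP_n$-probability. Fix $y>0$, apply Proposition \ref{prop:N} with $t=ya_n$, and multiply by $b_n$. Note that $b_nL=n^{1+\eps}$. We have $b_n\PP(\hgt(T)>L)\to0$ by (F3), and
\[
n^{1+\eps}\PP(\xi>K)=n^{(1-\gamma)\eps+o(1)}\to0 .
\]
By Karamata's theorem, $n\sigma_K^2\lesssim b_n^2$ and $n\EE[\xi;\xi>K]\lesssim K_n\lesssim b_n$. By Step 1, the last two terms are therefore $\lesssim n^{-\eps_1}$. Choosing $\eps$ small, we get
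\[
b_n\PP(|N|>ya_n)\to0 .
\]

To apply \eqref{eq:transfer}, we need $\Theta_n\le n^{-\beta}a_n$ for some $\beta>0$ and large $n$. If $\gamma\ge2$, then $n^2H_n^{-d/2}=n^{2-d/4+o(1)}$, and $2-d/4<p/\gamma$ because $\gamma<\gamma_d$. If $\gamma<2$, then
\[
n^2H_n^{-d/2}=n^{(d-\gamma(d-4))/(2\gamma)+o(1)},
\]
and $d-\gamma(d-4)<d-p(d-4)=2p$. So \eqref{eq:transfer} applies in both cases, and the claim follows.

\emph{Step 3.} We find the limit of $\sum_v\bar\Lambda(\eta_v)/(\kappa a_n)$ under $\PP_n$, using Lemma \ref{lem:bridge} with $m=0$ and $F=\bar\Lambda/\kappa$.

Suppose that $\gamma<2$. By Lemma \ref{lem:Lambda}, the measures
\[
n\PP\big((\xi/K_n,\Lambda/(\kappa a_n))\in\cdot\,\big)
\]
converge vaguely, away from the origin, to the image of $\gamma y^{-1-\gamma}dy$ under $y\mapsto(y,y^p)$. By Karamata's theorem, their second moments over $\{\xi\le\delta K_n\}$ and their first moments over $\{\xi>K_n/\delta\}$ vanish as $n\to\infty$ and then $\delta\to0$. Here we use $p<\gamma<2$. The convergence criterion for i.i.d.\ triangular arrays gives the joint convergence required in Lemma \ref{lem:bridge}, with $\Psi$ as in \eqref{eq:Psi}.

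We have $\Psi(ts,t^p\lambda)=t^\gamma\Psi(s,\lambda)$ for $t>0$. Also, $\operatorname{Re}\Psi$ is continuous and is negative away from the origin. Hence
\begin{equation}\label{eq:coercive}
\operatorname{Re}\Psi(s,\lambda)\le-(|s|^\gamma+|\lambda|^\rho)/C,
\end{equation}
and Lemma \ref{lem:bridge} gives \eqref{eq:ratio}.

Suppose that $\gamma\ge2$. The same argument, applied to the second coordinate alone, shows that it converges to the stable process with exponent
\[
\int_0^\infty(e^{i\lambda y}-1-i\lambda y)\frac{\rho\,dy}{y^{1+\rho}}=\rho\Gamma(-\rho)(-i\lambda)^\rho .
\]
The first coordinate converges to a Brownian motion. Any joint limit point is infinitely divisible. Its L\'evy measure lives on the second axis and its Gaussian part on the first, so its coordinates are independent. Lemma \ref{lem:bridge} gives the law in (1).

Together with \eqref{eq:dec} and Step 2, this proves the convergence in both cases.

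\emph{Step 4.} It remains to describe $\Xi$ when $\gamma<2$. By \eqref{eq:coercive}, $|\EE e^{i\lambda\Xi}|\le Ce^{-|\lambda|^\rho/C}$, so $\Xi$ has a smooth density. For $\lambda>0$,
\[
\EE e^{-\lambda Y_{1/2}}=\exp\{\tfrac12\rho\Gamma(-\rho)\lambda^\rho\}.
\]
The last assertion of Lemma \ref{lem:bridge} and the Cauchy--Schwarz inequality give $\EE e^{-\lambda\Xi}\le Ce^{C\lambda^\rho}$. Since $\rho<2$, no non-degenerate Gaussian law satisfies this bound.
\end{proof}

\subsection{The critical moment}
From now on, the hypotheses of Theorem \ref{thm:gauss} hold. Then $b_n=H_n=\sqrt n$, $\Theta_n\le n^{1/4}$, and $\EE\xi^{(d+4)/(d-2)}<\infty$. Lemma \ref{lem:Q} gives
\begin{equation}\label{eq:Qfin}
Q(\infty,\infty)<\infty .
\end{equation}
Proposition \ref{prop:N} with $K=\infty$ and $L=t$, together with (F3), gives $\PP(|N|>t)\le C/t$. By \eqref{eq:transfer},
\begin{equation}\label{eq:tight}
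N/\sqrt n\ \text{ is tight under }\PP_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gauss}.(2) and (3)]
(2). Here $\EE\Lambda^2=\infty$ by Lemma \ref{lem:Lambda}. By \eqref{eq:dec} and \eqref{eq:tight}, it is enough to show that the characteristic function of $\sum_v\Lambda(\eta_v)/\sqrt n$ under $\PP_n$ tends to $0$ at each $\lambda\ne0$. Let $\varphi(t,y):=\EE e^{it\xi+iy\Lambda}$. By (F1), (F2) and Fourier inversion, the modulus of this characteristic function is at most
\begin{equation}\label{eq:four}
C\sqrt n\int_{-\pi}^\pi|\varphi(t,\lambda/\sqrt n)|^n\,dt .
\end{equation}

Let $(\tilde\xi,\tilde\Lambda)$ be the difference of two independent copies of $(\xi,\Lambda)$. Let $\mathcal A_k$ be the event that both copies have at most $k$ children. Completing the square, write
\[
\EE[(t\tilde\xi+y\tilde\Lambda)^2;\mathcal A_k]=c_k(t-t_ky)^2+\mathsf v_ky^2 .
\]
The numbers $c_k$ increase to $\EE\tilde\xi^2\in(0,\infty)$. We claim that $\mathsf v_k\to\infty$. Otherwise $\mathsf v_k$, and hence $t_k$, would be bounded. Fatou's lemma would then give $\EE(t\tilde\xi+\tilde\Lambda)^2<\infty$ for some $t$, which is impossible.

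Fix a large $k$. For $|t|\le1/(2k)$, $y=\lambda/\sqrt n$ and large $n$, we have $|t\tilde\xi+y\tilde\Lambda|\le1$ on $\mathcal A_k$. Hence
\[
1-|\varphi(t,y)|^2=\EE[1-\cos(t\tilde\xi+y\tilde\Lambda)]\ge\tfrac14\big(c_k(t-t_ky)^2+\mathsf v_ky^2\big).
\]
For the other values of $t$, Assumption \ref{asp:xi} and continuity show that $|\varphi(t,y)|$ stays bounded away from $1$. So the limit superior of \eqref{eq:four} is at most $Ce^{-\lambda^2\mathsf v_k/8}$. Now let $k\to\infty$.

(3). Let $a_n:=\sqrt{n\log n}$. By Lemma \ref{lem:Lambda}, $\bar\Lambda$ is bounded below and $\PP(\bar\Lambda>t)\sim A\kappa^2t^{-2}$. Hence $\EE[\bar\Lambda^2;|\bar\Lambda|\le t]\sim2A\kappa^2\log t$, and the partial sums of $\bar\Lambda/a_n$ converge to a Brownian motion of variance $A\kappa^2$. Since $1+p<2p$, we have $\EE|(\xi-1)\bar\Lambda|<\infty$. So the truncated covariance with $S_n/\sqrt n$ tends to $0$, and the joint limit has independent coordinates. The result follows from Lemma \ref{lem:bridge}, \eqref{eq:dec} and \eqref{eq:tight}.
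\end{proof}

\subsection{Light tails}
\begin{proof}[Proof of Theorem \ref{thm:gauss}.(1)]
Here $N$ contributes to the limit, and we approximate it by a cyclic sum.

\emph{Step 1: local environments.} For $m\ge1$, let $w$ be the oldest ancestor of $v_j$ with index at least $j-m$, where $v_j$ counts as its own ancestor. Let $h_j^{(m)}$ be the environment of $v_j$ in the tree $T_w$. It increases with $m$ and is at most $h_j$.

For $i<j$, the vertex $v_i$ is an ancestor of $v_j$ if and only if $S_k\ge S_{i-1}$ for all $i\le k<j$. Hence $h_j^{(m)}$ is a fixed function of $\eta_{j-m},\dots,\eta_{j-1}$. This remains true under $\PP_n$ with indices read modulo $n>m$. Indeed, $S_n<S_k$ for all $k<n$, so no index before the root satisfies the criterion. Thus
\[
N^{(m)}(T):=\sum_{j\le\tau}\langle h_j^{(m)},\chi_{\eta_j}\rangle
\]
is a cyclic sum.

The same criterion defines the ancestors of the index $0$, and the function $h_0^{(m)}$, for an i.i.d.\ sequence $(\eta_j)_{j\in\ZZ}$. Let $\mathbf x$ be a possible list of the marks preceding a vertex of generation $\ell$. The probability that the marks from the $\ell$-th ancestor of $0$ up to index $-1$ form the list $\mathbf x$ is the product of the probabilities of these marks. By (F5), this is also the $\hat\PP_\ell$-probability that $\mathbf x$ is the list of marks preceding $v$. So all the ancestors exist, and the environment of $0$ in the subtree of its $\ell$-th ancestor has the law of $h_v$ under $\hat\PP_\ell$.

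These environments increase to $h^\infty:=\lim_mh_0^{(m)}$. By \eqref{eq:Qfin}, $\langle h^\infty,\phi_1\rangle\in L^2$. Hence
\[
\eps_m:=\|\langle h^\infty-h_0^{(m)},\phi_1\rangle\|_2+1/m\to0 .
\]
In this coupling, $0\le h_v-h_v^{(m)}\le h^\infty-h_0^{(m)}$ for every $\ell$.

\emph{Step 2.} We show that, for each $y>0$,
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\limsup_n\PP_n(|N-N^{(m)}|>4y\sqrt n)=0 .
\end{equation}
The proof of Proposition \ref{prop:N} applies to $N-N^{(m)}$, with $K=\infty$ and with $\eps_m$ in place of $Q$. Taking $L=t/\eps_m$, we get for large $t$
\begin{equation}\label{eq:Nm}
\PP(|N-N^{(m)}|>t)\le C\eps_m/t .
\end{equation}

Next let $k:=1+\max_v\xi_v$. The function $h_j^{(m)}$ is bounded by a sum of at most $m$ translates of $Ce_k$. So each term of $N^{(m)}$ is at most $Cm\langle e_k,e_k\rangle\le Cmk^p$ in absolute value. The marks of $T_v$ form an interval in the list of marks of $T$, and the list of $T^v$ is obtained by replacing this interval with one leaf. Hence all but at most $4m+1$ terms cancel in the following difference, and
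\begin{equation}\label{eq:addm}
|N^{(m)}(T)-N^{(m)}(T^v)-N^{(m)}(T_v)|\le Cm^2k^p .
\end{equation}
By (F1) and (F2), $\PP_n(\max_v\xi_v>t)\le Cn\PP(\xi>t)$. Since $\EE\xi^{2p}<\infty$, it follows that $k^p/\sqrt n\to0$ in $\PP_n$-probability.

Apply Lemma \ref{lem:cut} with $\beta=1/8$ and $\mathcal B_n=\{|N-N^{(m)}|>y\sqrt n\}$. By \eqref{eq:add}, \eqref{eq:Nm} and \eqref{eq:addm}, the limit superior in \eqref{eq:approx} is at most $\eps+C_\eps\eps_m/y$. Let $m\to\infty$ and then $\eps\to0$.

\emph{Step 3: convergence.} Put $F_j^{(m)}:=\bar\Lambda(\eta_j)+\langle h_j^{(m)},\chi_{\eta_j}\rangle$. For i.i.d.\ marks, the pairs $(\xi_j-1,F_j^{(m)})$ are stationary, $m$-dependent martingale differences. They are square integrable by Lemma \ref{lem:Lambda}, \eqref{eq:chi} and Step 1. So their partial sums satisfy a CLT. By Lemma \ref{lem:bridge}, under $\PP_n$,
\[
\frac1{\sqrt n}\Big(\sum_v\bar\Lambda(\eta_v)+N^{(m)}\Big)\xrightarrow{d}\mathcal N(0,\varsigma_m^2),\qquad\varsigma_m^2:=\min_s\EE\big(s(\xi_0-1)+F_0^{(m)}\big)^2 .
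\]
As $m\to\infty$, $F_0^{(m)}$ converges in $L^2$ to $F^\infty:=\bar\Lambda(\eta_0)+\langle h^\infty,\chi_{\eta_0}\rangle$. By \eqref{eq:dec} and \eqref{eq:approx}, the CLT for $R$ holds with
\[
\varsigma^2=\min_s\EE\big(s(\xi_0-1)+F^\infty\big)^2 .
\]

\emph{Step 4: the variance is positive.} The event $\{\xi_0=0\}$ is independent of $h^\infty$. On it, since $u(0)=1$,
\[
F^\infty=c-1-\sum_{x\ne0}h^\infty(x)u(x).
\]
If $\varsigma=0$, this sum would be almost surely equal to a finite constant. But $h^\infty=1$ at the relative positions of the ancestors. These form a random walk, which covers any given finite set with positive probability. Since $\sum_xu(x)=\infty$ by Lemma \ref{lem:u}, the sum is unbounded, a contradiction.
\end{proof}

\appendix
\section{Analytic facts}
\begin{lem}\label{lem:conv}
Let $|F(y)|\le(1+|y|)^{-\beta}$ on $\ZZ^d$.
\begin{enumerate}
\item If $2<\beta<d$, then $|G*F(x)|\le C_\beta(1+|x|)^{2-\beta}$.
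\item If $\beta>d$, then $|G*F|\le C_\beta G$, and $G*F(x)/G(x)\to\sum_yF(y)$ as $x\to\infty$.
\item For $s,t\ge1$, we have $\phi_s*\phi_t\le Cf_{s\vee t}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x\ne0$ and $\beta>2$. The part of $\sum_yG(x-y)F(y)$ over $|y|>|x|/2$ is $O(|x|^{2-\beta})$, as one sees by separating $|y|\le2|x|$ from $|y|>2|x|$. For $|y|\le|x|/2$, the ratio $G(x-y)/G(x)$ is bounded, and it tends to $1$ for fixed $y$ by \eqref{eq:G}. This proves (1) and (2).

For (3), let $s\le t$. Part (1) gives $\phi_s*\phi_t\le Cf_1$. Splitting the sum at $|y|=t$ and using the Cauchy--Schwarz inequality outside, we also get
\[
\phi_s*\phi_t\le t^{2-d}\sum_{|y|\le t}\phi_1(y)+C\langle\phi_t,\phi_t\rangle\le Ct^{4-d}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sums}
For $s\ge1$ and $L\ge3$,
\[
\EE\Big(\sum_{j\le L}f_s(Z_j)\Big)^2+\sum_{j\le2L}j\,\EE f_s(Z_j)^2\le CJ(s,L)^2,
\]
\[
\sum_{j\le L}\EE f_s(Z_j)^2\le Cs^{10-2d}I(L).
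\]
\end{lem}
\begin{proof}
Since $\sup_x\PP(Z_j=x)\le C(1+j)^{-d/2}$, we have
\begin{equation}\label{eq:heat}
\sup_x\EE(s+|x+Z_j|)^{-t}\le C_t(s^2+j)^{-t/2},\qquad0<t<d .
\end{equation}
By the Markov property, the first expectation in the lemma is at most $2(\sup_x\sum_{j\le L}\EE f_s(x+Z_j))^2$. We bound this by \eqref{eq:heat} with $t=d-4$.

The weighted sum for $d=5,6$, and the last sum for $d=5$, follow from \eqref{eq:heat} with $t=2d-8$. For $d\ge7$, the weighted sum is at most $\langle G*G,f_s^2\rangle\le Cs^{12-2d}$. For $d\ge6$, the last sum is at most $\langle G,f_s^2\rangle\le Cs^{10-2d}$.
\end{proof}

\end{document}
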